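\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathcal{E}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\hd}{\hat d}
\newcommand{\hX}{\widehat X}

\begin{document}

\title[On the separability of quasiconvex subgroups]{On the separability of quasiconvex subgroups of hyperbolic groups by groups of finite exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that M.~Hall's theorem on free groups holds for every hyperbolic group once finite quotients are replaced by quotients of finite exponent. Namely, if $H$ is a quasiconvex subgroup of a hyperbolic group $G$, then $H=\bigcap_n HG^n$ and, for a suitable $n$, the intersection $H\cap G^n$ is a free factor of the free group $G^n$. Double cosets of quasiconvex subgroups are separable by groups of finite exponent as well. The main step is to realize $H$ as the centralizer in $G$ of an involution of a larger hyperbolic group. If $G$ is torsion-free and $\PP$ is a non-empty set of odd primes, we show that a quasiconvex subgroup is separable by $\PP$-groups of finite exponent exactly when it is $\PP'$-isolated.
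\end{abstract}

\keywords{Subgroup separability, root class, hyperbolic group, quasiconvex subgroup, Burnside quotient, complex of groups, generalized free product}

\maketitle

\section{Introduction}\label{s1}

Let $\CC$ be a class of groups. A subset $Y$ of a group $G$ is \emph{$\CC$-separable} if each element outside $Y$ remains outside the image of $Y$ in some quotient of $G$ that belongs to $\CC$. When $\{1\}$ has this property, $G$ is \emph{residually a $\CC$-group}. We write $G^n$ for the subgroup generated by the $n$th powers.

Given a non-empty set of primes $\PP$, let $\E_\PP$ be the class of groups of finite exponent whose exponent is a $\PP$-number. If $\PP$ consists of all primes, we write $\E$. These are root classes, and each root class of periodic $\PP$-groups is contained in $\E_\PP$ \cite[Section~1 and Proposition~4.2]{Sokolov}. A subgroup $H\leqslant G$ is \emph{$\PP'$-isolated} if $g^q\in H$ implies $g\in H$ whenever $q$ is a prime outside $\PP$. This is necessary for $\E_\PP$-separability. Sokolov \cite{Sokolov} proved that, for nilpotent groups satisfying a boundedness condition, the corresponding isolation condition is sufficient for separability by any root class of periodic groups. He also pointed out that separability had hardly been studied for classes containing infinite groups.

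Here we take up the same question for hyperbolic groups. The model is the theorem of M.~Hall \cite{Hall}: a finitely generated subgroup of a free group is finitely separable and is a free factor of a subgroup of finite index. Agol, Groves, and Manning \cite{AGM} proved that quasiconvex subgroups of hyperbolic groups are finitely separable \emph{provided} all hyperbolic groups are residually finite. Under the same hypothesis, this extends to products of quasiconvex subgroups \cite{Minasyan} and to groups hyperbolic relative to nilpotent subgroups \cite{MMP}. However, a hyperbolic group that is not residually finite is constructed in the recent preprint \cite{OpenAI}. For finite $p$-groups, the expected statement fails already in free groups: answering a question of Moldavanskii, Bardakov \cite{Bardakov} found a finitely generated isolated subgroup that is not separable by finite $p$-groups for any~$p$.

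On the other hand, every hyperbolic group is residually an $\E$-group by a theorem of Ivanov and Ol'shanskii \cite{IO}. The method of \cite{AGM} does not turn this into a result on subgroups, since it makes intersections of conjugate subgroups finite and so needs their finite quotients. We enlarge the group instead of passing to its quotients. This gives a separability theorem for all quasiconvex subgroups of all hyperbolic groups, with no additional hypothesis.

\section{Main results}\label{s2}

Following \cite{Sokolov}, we call $G$ \emph{$\CC$-quasiregular} with respect to a subgroup $H$ if, for every normal subgroup $M$ of $H$ with $H/M\in\CC$, there is a normal subgroup $N$ of $G$ with $G/N\in\CC$ and $N\cap H\leqslant M$. Hyperbolic groups may have torsion unless stated otherwise.

\begin{theorem}\label{tHall}
If $G$ is a hyperbolic group and $H$, $K$ are its quasiconvex subgroups, then the following statements hold.

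\textup{1.} The subgroup $H$ and all double cosets $HgK$ are $\E$-separable in $G$.

\textup{2.} There is $n_0\geqslant1$ such that, for every positive multiple $n$ of $n_0$, the group $G^n$ is free and $H\cap G^n$ is its free factor.

\textup{3.} The group $G$ is $\E$-quasiregular with respect to $H$.
\end{theorem}

The theorem applies, for instance, to groups with property~(T) and to groups without proper subgroups of finite index. Its proof rests on an embedding that turns membership in a quasiconvex subgroup or a double coset into an equation.

\begin{theorem}\label{tEmb}
Let $G$ be a hyperbolic group with quasiconvex subgroups $H$ and $K$. Then $G$ is a retract of a hyperbolic group $D$ containing involutions $s$ and $t$ such that
$$
C_G(s)=H,\qquad C_G(t)=K,\qquad HK=\big\{g\in G\mid (sgtg^{-1})^{12}=1\big\}.
$$
\end{theorem}

The familiar amalgam $G*_H(H\times\langle s\rangle)$ does not serve this purpose. If $g\notin H$ and $H\cap gHg^{-1}$ is infinite, then this intersection commutes with the infinite dihedral group $\langle s,gsg^{-1}\rangle$, so the amalgam is not hyperbolic. We have to make all such dihedral groups finite, together with their analogues for several conjugates, without creating new free abelian subgroups.

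Theorem~\ref{tEmb} also gives a version of the theorem of \cite{AGM} for an arbitrary class $\CC$ closed under taking subgroups: if all hyperbolic groups are residually $\CC$-groups, then their quasiconvex subgroups and the double cosets of these are $\CC$-separable.

For torsion-free groups and odd primes, we can control the primes dividing the exponent. The result is a counterpart of the main theorem of \cite{Sokolov}. We deduce it from Coulon's description \cite{Coulon18} of the elements of $G^n$.

\begin{theorem}\label{tOdd}
Suppose that $G$ is a torsion-free hyperbolic group, $\PP$ is a non-empty set of odd primes, and $H_1,\dots,H_k$ are $\PP'$-isolated quasiconvex subgroups of $G$. Then the product $H_1\cdots H_k$ is $\E_\PP$-separable, and $G$ is $\E_\PP$-quasiregular with respect to each $H_i$. In particular, a quasiconvex subgroup of $G$ is $\E_\PP$-separable if and only if it is $\PP'$-isolated.
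\end{theorem}

Thus, for odd $p$, Moldavanskii's question has a positive answer when the $p$-groups are only required to have finite exponent.

\begin{corollary}\label{cFree}
Let $p$ be an odd prime. A finitely generated subgroup of a free group of finite rank is separable by $p$-groups of finite exponent if and only if it is $\{p\}'$-isolated.
\end{corollary}

We do not settle the case in which $\PP$ contains $2$ but omits some prime. The examples in Section~\ref{s9} show that quasiconvexity cannot be weakened to finite generation, and that torsion cannot simply be allowed in Theorem~\ref{tOdd}.

\section{Some applications}\label{s3}

Separability and quasiregularity are the usual hypotheses of theorems on the root-class residuality of free constructions. Our first application is an analogue of \cite[Theorem~3.1]{Sokolov}. The amalgamated subgroup need not be malnormal in either factor.

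\begin{theorem}\label{tAmal}
Suppose that $P=A*_UB$, where $A$ is hyperbolic, $U$ is quasiconvex in $A$, and $U$ is a retract of $B$.

\textup{1.} The group $P$ is residually an $\E$-group if and only if $B$ is.

\textup{2.} If $A$ is torsion-free, $\PP$ is a non-empty set of odd primes, and $U$ is $\PP'$-isolated in $A$, then $P$ is residually an $\E_\PP$-group if and only if $B$ is.
\end{theorem}

\begin{corollary}\label{cHNN}
Let $U$ be a quasiconvex subgroup of a hyperbolic group $A$. Then the HNN-extension $A^*=\langle A,z;\ [z,U]=1\rangle$ is residually an $\E$-group. If $A$ is torsion-free and $\PP$ is a non-empty set of odd primes, then $A^*$ is residually an $\E_\PP$-group if and only if $U$ is $\PP'$-isolated in $A$.
\end{corollary}

The next theorem combines the hyperbolic case with Mal'cev's theorem on polycyclic groups.

\begin{theorem}\label{tRel}
If a finitely generated group is hyperbolic relative to finitely many polycyclic-by-finite subgroups, then all its relatively quasiconvex subgroups are $\E$-separable.
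\end{theorem}

Section~\ref{s4} collects the known results that we use. Section~\ref{s5} constructs the groups generated by involutions that are needed for Theorem~\ref{tEmb}. Section~\ref{s6} deals with the freeness of power subgroups, which is used only for Statements~2 and~3 of Theorem~\ref{tHall}. The theorems are proved in Sections~\ref{s7} and~\ref{s8}.

\section{Some auxiliary statements}\label{s4}

We use the standard facts on hyperbolic groups and metric complexes from \cite{BH}. In particular, a finite intersection of quasiconvex subgroups is quasiconvex, and an infinite subgroup of a hyperbolic group has an element of infinite order. An isometric action is \emph{acylindrical} if, for each $r$, the number of elements moving two sufficiently distant points by at most $r$ is uniformly bounded.

\begin{proposition}\label{pIO}
\textup{\cite[Theorem~A]{IO}} Every hyperbolic group is residually an $\E$-group.
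\end{proposition}

The next statement is a special case of \cite[Proposition~4.1]{CG}, which builds on \cite{Coulon16}.

\begin{proposition}\label{pCG}
Suppose that a non-cyclic torsion-free group $G$ acts acylindrically on a hyperbolic graph and all its non-trivial elements are loxodromic. Then, for each $r$, there is $n\geqslant1$ such that every non-trivial element of $G^n$ moves every vertex by more than $r$.
\end{proposition}

\begin{proposition}\label{pMoves}
\textup{\cite{Coulon18}} Let $G$ be a non-cyclic torsion-free hyperbolic group with a fixed Cayley graph. There is a constant $b$ such that the following holds for all sufficiently large odd $n$. Every element of $G^n$ can be taken to $1$ by finitely many moves $y\mapsto v^{-n}y$, where $v\in G\setminus\{1\}$ and, for some vertex $p$, all the vertices $v^jp$ with $0\leqslant j\leqslant n/3$ lie within distance $b$ of a geodesic $[1,y]$.
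\end{proposition}

The main theorem of \cite{Coulon18} is stronger: in each of its moves, $[1,y]$ follows the axis of $v$ for at least $n/2-\xi$ periods, where $\xi$ does not depend on $n$. The form above follows because the stable translation lengths of the non-trivial elements of $G$ are bounded away from zero.

\begin{proposition}\label{pMartin}
\textup{(\cite{Martin14,Martin15}; see also the introduction of \cite{Martin17}.)} Suppose that a group $D$ acts cocompactly and without inversions on a piecewise hyperbolic $\mathrm{CAT}(-1)$ simplicial complex. Suppose also that the stabilizers of simplices are hyperbolic, the stabilizer of each simplex is quasiconvex in those of its faces, and the sets with infinite pointwise stabilizer have uniformly bounded diameters. Then $D$ is hyperbolic.
\end{proposition}

\begin{proposition}\label{pGromov}
\textup{(Gromov; see \cite[Appendix~I.6]{Davis}.)} A finite-dimensional flag complex is $\mathrm{CAT}(1)$ in the piecewise spherical metric with all edges of length $\pi/2$. If it is finite and has no induced cycle of length $4$, the same is true for every common edge length sufficiently close to $\pi/2$.
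\end{proposition}

\begin{proposition}\label{pKR}
\textup{\cite[Section~2]{KR}} Let a graph $\hX$ be obtained from a hyperbolic graph $X$ by adding edges. Suppose that the geodesics of $X$ joining the ends of an edge of $\hX$ have uniformly bounded diameters in $\hX$. Then $\hX$ is hyperbolic, and geodesics of $X$ and of $\hX$ with the same ends are at uniformly bounded Hausdorff distance in $\hX$.
\end{proposition}

\begin{proposition}\label{pDS}
\textup{\cite{DS}} The fixed subgroup of a finite-order automorphism of a free group, of any rank, is a free factor.
\end{proposition}

We shall also use a consequence of the Kurosh theorem: if $A$ is a free factor of $F$ and $S\leqslant F$, then $A\cap S$ is a free factor of $S$. The last statement of this section is well known, and we recall the argument.

\begin{proposition}\label{pCosets}
Let $H$ and $K$ be quasiconvex subgroups of a hyperbolic group $G$, and let $V=G/H\sqcup G/K$.

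\textup{1.} The pairs $u,v\in V$ with infinite common stabilizer form finitely many $G$-orbits.

\textup{2.} A $G$-invariant flag complex on $V$ with finitely many orbits of edges has finitely many orbits of simplices.
\end{proposition}

\begin{proof}
The elements of $V$ are uniformly quasiconvex subsets of the Cayley graph, and each ball meets finitely many of them. In both cases it therefore suffices to find a ball of uniformly bounded radius that meets all the cosets in question.

1. The common stabilizer contains an element of infinite order. A geodesic line joining its fixed points at infinity lies in uniform neighbourhoods of both $u$ and $v$.

2. The cosets forming a simplex are pairwise uniformly close. Let $u$ be the one farthest from $1$, let $v$ be any other, and let $p\in u$, $q\in v$ be nearest to $1$. Choose uniformly close points $x\in u$ and $y\in v$. By quasiconvexity, $[1,x]$ passes near $p$. Hence so does $[1,y]$, and so does $[1,q]\cup[q,y]$. If $p$ is near $[q,y]$, then it is near $v$. If $p$ is near $[1,q]$, then it is near $q$, because $d(1,q)\leqslant d(1,p)$.
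\end{proof}

\section{Groups generated by involutions over a flag complex}\label{s5}

Throughout this section, $\Delta$ is a finite-dimensional flag complex, and each of its edges is labelled by $12$ or $24$. Simplices are regarded as sets of vertices, and $\varnothing$ counts as a simplex.

Finite groups with the coset properties listed below go back to Januszkiewicz and \'Swi\k{a}tkowski \cite{JS} and to Otto \cite{Otto}. We need a family with prescribed dihedral subgroups that respects all symmetries, and we obtain it by Otto's method of acting on chains of cosets.

\begin{proposition}\label{pFinite}
To each simplex $\sigma$ of $\Delta$ one can assign a finite group $W_\sigma$, generated by involutions $t_v$ $(v\in\sigma)$, so that the following statements hold.

\textup{1.} If $\sigma=\{u,v\}$ is an edge, then the order of $t_ut_v$ is its label. Every label-preserving bijection $\sigma\to\sigma'$ induces an isomorphism $W_\sigma\to W_{\sigma'}$.

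\textup{2.} If $\alpha\subseteq\sigma$, then $t_v\mapsto t_v$ defines an embedding $W_\alpha\to W_\sigma$, and killing the remaining generators defines a retraction $\rho_\alpha\colon W_\sigma\to W_\alpha$.

\textup{3.} Call a subset of $W_\sigma$ special if it has the form $wW_\alpha$ with $\alpha\subsetneq\sigma$. Pairwise intersecting special subsets have a common point.

\textup{4.} If $C_0,C_1,C_2,C_3$ are special and $C_i\cap C_{i+1}\ne\varnothing$ for all $i$ modulo $4$, then $C_0\cap C_2\ne\varnothing$ or $C_1\cap C_3\ne\varnothing$.
\end{proposition}

\begin{proof}
Note first that Statement~2 implies $W_\alpha\cap W_\beta=W_{\alpha\cap\beta}$ inside $W_\sigma$, as one sees by applying $\rho_\alpha$.

Suppose that the groups are defined for the proper faces of $\sigma$. A \emph{chain over $\sigma$} is a set $C=C_1\cup\dots\cup C_r$, where $1\leqslant r\leqslant3$, with the following structure:

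-- each $C_i$ is a regular right $W_{\alpha_i}$-set for some $\alpha_i\subsetneq\sigma$;

-- $C_i\cap C_{i+1}$ is a single orbit of $W_{\alpha_i\cap\alpha_{i+1}}$ both in $C_i$ and in $C_{i+1}$, and the two actions agree on it;

-- $C_1\cap C_3=\varnothing$ if $r=3$.

\noindent For $v\in\sigma$, let $t_v$ act on a point $x\in C$ as it does in $C_i$ if $x\in C_i$ and $v\in\alpha_i$, and let it fix $x$ if there is no such $i$. This defines a permutation of $C$ whose square is trivial.

We construct the groups by induction on $|\sigma|$, maintaining Statements~1 and~2 and the property
\begin{equation}\label{eAct}
\text{these permutations define an action of $W_\sigma$ on every chain over $\sigma$.}\tag{$*$}
\end{equation}
For $|\sigma|\leqslant2$, take the trivial group, the group of order $2$, and the dihedral group prescribed by the label. The retractions exist because the labels are even. A chain over an edge has at most four points, so $(t_ut_v)^{12}$ acts trivially on it, and \eqref{eAct} holds.

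Let $|\sigma|\geqslant3$. There are finitely many chains over $\sigma$ up to isomorphism. Define $W_\sigma$ as the permutation group generated by the $t_v$ on their disjoint union. Then $W_\sigma$ is finite, and Statement~1 and \eqref{eAct} are clear.

To prove Statement~2, fix $\beta\subsetneq\sigma$ and an orbit $O$ of $\langle t_v\mid v\in\beta\rangle$ in a chain $C$. Call the $W_{\beta\cap\alpha_i}$-orbits in $C_i$ the \emph{pieces} of $C_i$. By the intersection property in $W_{\alpha_i}$, a piece of $C_i$ meets $C_{i\pm1}$ in at most one orbit of $W_{\beta\cap\alpha_i\cap\alpha_{i\pm1}}$. So it meets at most one piece of $C_{i\pm1}$. Consequently, $O$ is a union of pieces of consecutive sets $C_i$, one from each. If $\beta\subseteq\alpha_i$ for one of these pieces, then that piece is all of $O$ and is a regular $W_\beta$-set. Otherwise $O$ is a chain over $\beta$. In both cases $W_\beta$ acts on $O$. Thus we have a homomorphism $W_\beta\to W_\sigma$. The action of $W_\sigma$ on the one-term chain $W_\beta$ provides its left inverse $\rho_\beta$. This completes the construction.

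Consider three pairwise intersecting special subsets. After a translation, they are $W_\alpha$, $W_\gamma$, and $xW_\beta=yW_\beta$, where $x\in W_\alpha$ and $y\in W_\gamma$. The element $\rho_\alpha(y)$ lies in $W_{\alpha\cap\gamma}$ and in $xW_{\alpha\cap\beta}$, and hence in all three. A non-empty intersection of special subsets is special. So Statement~3 follows by induction on the number of subsets, on intersecting all of them with the last one.

In Statement~4, assume that $C_1\cap C_3=\varnothing$. Then $C_1\cup C_2\cup C_3$ is a chain over $\sigma$. Choose $x_i\in C_i\cap C_{i+1}$. In the action \eqref{eAct} on this chain, the element
$$
x_0^{-1}x_3=(x_0^{-1}x_1)(x_1^{-1}x_2)(x_2^{-1}x_3)
$$
takes $x_0$ to $x_3$. If $C_0=x_0W_\alpha$, then this element is also a word in the letters $t_v$ with $v\in\alpha$. Each letter either fixes a point of the chain or multiplies it by $t_v$ within one of $C_1,C_2,C_3$. The trajectory of $x_0$ under this word therefore stays in $C_0$. It leads from $C_1$ to $C_3$, so it visits $C_2$.
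\end{proof}

Let $W$ be the direct limit of the groups $W_\sigma$ under the embeddings of Statement~2. The retractions $W_\tau\to W_{\tau\cap\sigma}$ combine into a homomorphism $W\to W_\sigma$, so each $W_\sigma$ embeds in $W$. Similarly, if $u\ne v$ are not adjacent, then killing all other generators maps $W$ onto $\langle t_u\rangle*\langle t_v\rangle$. Thus the generators of $W$ are distinct, and $t_ut_v$ has infinite order for such $u$ and $v$.

For any set $A$ of vertices, killing the generators outside $A$ defines an endomorphism $\rho_A$ of $W$, and $\rho_A\rho_B=\rho_{A\cap B}$. Hence, for each $w\in W$, there is a least finite set $A$ with $\rho_A(w)=w$. We call it the \emph{support} of $w$.

In analogy with the Davis complex of a Coxeter group, let $Y$ be the cube complex whose vertices are the cosets $wW_\sigma$ and whose cubes are the intervals $[wW_\sigma,wW_\tau]$, $\sigma\subseteq\tau$, in the poset of these cosets. The chains of this poset triangulate $Y$.

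\begin{proposition}\label{pCAT}
The complex $Y$ has a piecewise hyperbolic $\mathrm{CAT}(-1)$ metric with finitely many shapes of cells. This metric is invariant under $W$ and under the label-preserving automorphisms of $\Delta$.
\end{proposition}

\begin{proof}
The groups $W_\sigma$ form a simple complex of groups over the cone on $\Delta$, and $Y$ is its development with respect to the direct limit. Since the cone is simply connected, so is $Y$ \cite[Chapter~II.12]{BH}.

Fix a small $a>0$. Give the cube $[wW_\sigma,wW_\tau]$ the metric of the polytope
$$
\{x\in[0,a]^\tau\mid x_v=a\text{ for }v\in\sigma\}
$$
in the Klein model of hyperbolic space in the unit ball of $\mathbb R^\tau$. These metrics agree on faces and have the required invariance.

Consider a vertex $wW_\sigma$. A cube containing it is determined by two independent choices: a coset $w'W_\alpha\subseteq wW_\sigma$ and a simplex $\tau\supseteq\sigma$. In this cube the vertex is the point $x=a\sum_{v\in\sigma}e_v$. The edges leave it in the directions $-e_v$ $(v\in\sigma\setminus\alpha)$ and $e_u$ $(u\in\tau\setminus\sigma)$. At $x$, the Klein metric is proportional to $(1-|x|^2)|dx|^2+(x\cdot dx)^2$. Hence each direction $e_u$ is orthogonal to all the others, while any two of the directions $-e_v$ make the angle $\theta$ given by
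$$
\cos\theta=\frac{a^2}{1-(|\sigma|-1)a^2}.
$$

The link of the vertex is thus the spherical join of two complexes. The first is the link of $\sigma$ in $\Delta$, a flag complex with edges of length $\pi/2$. The second has edges of length $\theta$, and its simplices correspond to the special subsets of $W_\sigma$. Each $w'W_\alpha$ is the intersection of the cosets $w'W_{\sigma\setminus\{v\}}$ with $v\in\sigma\setminus\alpha$. So the second complex is the nerve of the family of maximal special subsets. By Statements~3 and~4 of Proposition~\ref{pFinite}, it is flag and has no induced cycle of length $4$.

Only finitely many such nerves occur up to isomorphism, and $\theta\to\pi/2$ as $a\to0$. For small $a$, Proposition~\ref{pGromov} shows that both complexes are $\mathrm{CAT}(1)$, and then so is their join. The assertion follows from the link condition \cite[Chapter~II.5]{BH}.
\end{proof}

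\section{Free power subgroups}\label{s6}

To obtain the free factor in Theorem~\ref{tHall}, we shall apply the following statement to the group $D$ of Theorem~\ref{tEmb}. It is the subject of a question of Ol'shanskii in the Kourovka Notebook \cite{Kourovka}, and we include a complete proof.

\begin{proposition}\label{pFree}
For every hyperbolic group $G$, there is $n\geqslant1$ such that $G^n$ is free.
\end{proposition}

The principle that words without high powers survive in Burnside quotients is due to Novikov and Adian. We use it through Proposition~\ref{pCG} by making all such words short, much as subwords of relators are made short in \cite{CG}.

Let $X$ be a Cayley graph of $G$ with the metric $d$. Geodesics join vertices, are parametrized by length starting from $0$, and are evaluated at integers. Write $(x|y)_a$ for the Gromov product. Choose an integer $\delta\geqslant1$ such that
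$$
(x|z)_a\geqslant\min\{(x|y)_a,(y|z)_a\}-\delta,\qquad (x|y)_a\leqslant d(a,[x,y])\leqslant(x|y)_a+\delta,
$$
and geodesics from $a$ to $x$ and to $y$ are $\delta$-close at all times $t\leqslant(x|y)_a$. For a geodesic $\gamma$ from $a$ to $b$, put $\pi_\gamma(z)=(b|z)_a$. This function is $1$-Lipschitz, and $\pi_\gamma(\gamma(t))=t$.

\begin{proposition}\label{pFT}
Let $\gamma$ be a geodesic starting at $a$, and let $\gamma'$ be a geodesic from $x$ to $y$. There is an integer $s$ with $|s|\leqslant d(a,x)$ such that
$$
d(\gamma(t),\gamma'(t+s))\leqslant2\delta\quad\text{whenever}\quad\pi_\gamma(x)+\delta<t\leqslant\pi_\gamma(y).
$$
\end{proposition}

\begin{proof}
Put $s=d(x,y)-d(a,y)$. For $t$ as above, we have $(x|y)_a\leqslant\pi_\gamma(x)+\delta<t$. The point $\gamma(t)$ is $\delta$-close to the point of $[a,y]$ at time $t$. Since $t>(x|y)_a$, the latter is $\delta$-close to the point of $\gamma'$ at the same distance from $y$.
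\end{proof}

A segment $\gamma[\alpha,\beta]$ is \emph{$(\tau,\kappa)$-periodic} if there is $g\in G$ such that $d(g\gamma(t),\gamma(t+\tau))\leqslant\kappa$ for $\alpha\leqslant t\leqslant\beta-\tau$. Let $M$ be the number of vertices in a ball of radius $8\delta$, and put
$$
L=10\delta,\qquad R=15L,\qquad m=R(M+3).
$$
A geodesic is \emph{aperiodic} if it has no $(\tau,6\delta)$-periodic segment of length at least $m\tau$ with $\tau\geqslant R$. Define $\hX$ by joining any two distinct vertices that are connected by an aperiodic geodesic, and denote its metric by $\hd$. In particular, $d(x,y)<mR$ implies $\hd(x,y)\leqslant1$.

\begin{proposition}\label{pAcyl}
The graph $\hX$ is hyperbolic, $G$ acts on it acylindrically, and all elements of infinite order are loxodromic.
\end{proposition}

\begin{proof}
Any geodesic of $X$ between the ends of an edge of $\hX$ is $\delta$-close to an aperiodic one, so its $\hd$-diameter is at most $3$. Hence Proposition~\ref{pKR} applies. We record three properties of a geodesic $\gamma$ of $X$.

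(a) There is a constant $Q$, independent of $\gamma$, such that $\hd(x,z)\leqslant\hd(x,y)+Q$ whenever $z$ lies between $x$ and $y$ on $\gamma$.

(b) The map $z\mapsto\gamma(\lfloor\pi_\gamma(z)\rfloor)$ is $3$-Lipschitz with respect to $\hd$.

(c) If $\gamma$ is $(\tau,2\delta)$-periodic with $\tau\geqslant R$, then $|\pi_\gamma(x)-\pi_\gamma(y)|\leqslant(m+1)\tau\,\hd(x,y)$.

Property (a) follows from Proposition~\ref{pKR}. It is enough to check (b) and (c) for the ends $x,y$ of an aperiodic geodesic $\gamma'$ with $\pi_\gamma(x)\leqslant\pi_\gamma(y)$. Put $t_1=\lfloor\pi_\gamma(x)\rfloor+\delta+1$ and $t_2=\lfloor\pi_\gamma(y)\rfloor$. Both claims are clear if $t_2<t_1$. Otherwise $\gamma[t_1,t_2]$ is $2\delta$-close to a segment of $\gamma'$ by Proposition~\ref{pFT}, which gives (b). In case (c), that segment is $(\tau,6\delta)$-periodic, so $t_2-t_1<m\tau$.

An element of infinite order has a power $g$ whose stable translation length in $X$ is at least $R+2\delta$. Put $e=d(1,g)$, take $k$ large, and apply Proposition~\ref{pFT} to $\gamma=[1,g^k]$ and $g\gamma$. The segment $\gamma[e+\delta+1,\,d(1,g^k)-e]$ is $(|s|,2\delta)$-periodic with $R\leqslant|s|\leqslant e$. By (c), $\hd(1,g^k)$ grows linearly in $k$.

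To prove acylindricity, fix $r$. Let $\gamma$ be a geodesic of $X$ from $x$ to $y$, where $\hd(x,y)$ is large in terms of $r$. Let $\Sigma$ be the set of elements moving both $x$ and $y$ by at most $r$ in $\hX$. By Proposition~\ref{pKR}, these elements move every vertex of $\gamma$ by at most some $r_1$ in $\hX$, where $r_1$ depends only on $r$. Put
$$
\alpha=\delta+2+\max\{t\mid\hd(x,\gamma(t))\leqslant6r\},\qquad
\beta=\min\{t\mid\hd(\gamma(t),y)\leqslant6r\}.
$$
By (b) and Proposition~\ref{pFT}, for each $h\in\Sigma^{-1}\Sigma$ there is an integer $s(h)$ such that
$$
d\big(h^{-1}\gamma(t),\gamma(t+s(h))\big)\leqslant2\delta\qquad(\alpha\leqslant t\leqslant\beta).
$$
By (a), we can choose $t_0\in[\alpha,\beta]$ so that $\gamma(t_0)$ is at $\hd$-distance more than $r_1+1+Q$ from both $\gamma(\alpha)$ and $\gamma(\beta)$. For $g\in\Sigma$, we have $\hd(\gamma(t_0),\gamma(t_0+s(g)))\leqslant r_1+1$. Using (a) again, we get $t_0+s(g)\in[\alpha,\beta]$.

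Let $w$ be the diameter of the set of integers $s(\Sigma)$. Suppose that $g,g'\in\Sigma$ and that $e=|s(g)-s(g')|$ is at least $R+6\delta$. Taking $h=g'^{-1}g$ and $t=t_0+s(g')$ above, we see that $\tau=|s(h)|$ differs from $e$ by at most $6\delta$. Thus $\gamma[\alpha,\beta]$ is $(\tau,2\delta)$-periodic with $R\leqslant\tau\leqslant2e$, and (c) gives
$$
w\leqslant4(m+1)(r_1+1)e.
$$
So an $(R+6\delta)$-separated subset of $s(\Sigma)$ has at most $4(m+1)(r_1+1)+1$ elements. This bounds $|s(\Sigma)|$ in terms of $r$. Finally, $s(g)$ determines $g^{-1}\gamma(t_0)$ up to $2\delta$, so each value of $s$ is taken at most $M$ times.
\end{proof}

Call a set $Z$ of vertices \emph{gapless} if, for all $a,b\in Z$ and every integer $t\in[0,d(a,b)]$, there is $c\in Z$ with $|(b|c)_a-t|\leqslant L$. The vertex set of a connected subgraph of $X$ is gapless. Call $Z$ \emph{tame} if the aperiodic segments of geodesics between points of $Z$ have bounded lengths.

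\begin{proposition}\label{pSteer}
Let $Z$ be tame and gapless, and let $\gamma$ be a geodesic between two points of $Z$. For each vertex $\gamma(t)$, there is $c\in Z$ with $\hd(\gamma(t),c)\leqslant2$ and $|\pi_\gamma(c)-t|\leqslant2L$.
\end{proposition}

\begin{proof}
Put $a=\gamma(0)$ and $t_j=t+3L+jR$ for $j\geqslant0$. Observe that a vertex $y$ with $d(a,y)\leqslant t_0$ and $\pi_\gamma(y)\geqslant t-2L$ satisfies $d(\gamma(t),y)\leqslant7L+2\delta$, and hence $\hd(\gamma(t),y)\leqslant1$.

Choose $c_0\in Z$ with $|\pi_\gamma(c_0)-t|\leqslant L$. If $d(a,c_0)<t_0$, take $c=c_0$. Otherwise it suffices to find $c\in Z$ such that $(c_0|c)_a\geqslant t_0$ and a geodesic $[a,c]$ is aperiodic after time $t_0$. Indeed, then $|\pi_\gamma(c)-t|\leqslant L+\delta$, and the observation applies to the point of $[a,c]$ at time $t_0$.

We look for $c$ step by step, using a weight function in the manner of Erd\H os and Selfridge \cite{ES}. At step $j$ we have $c_j\in Z$ and a geodesic $\gamma_j=[a,c_j]$ of length at least $t_j$. If its length is less than $t_{j+1}$, stop and put $c=c_j$. Otherwise choose $e_1,\dots,e_4\in Z$ with
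$$
|(c_j|e_i)_a-t_j-3iL|\leqslant L.
$$
If $d(a,e_i)<t_{j+1}$ for some $i$, stop and put $c=e_i$. In the remaining case, $\gamma_{j+1}$ will be one of four geodesics $[a,e_i]$. For $i\ne i'$, we have $(e_i|e_{i'})_a\leqslant t_j+10L+\delta$. So the points of these four geodesics at time $t_{j+1}$ are pairwise at least $6L$ apart.

Say that a pair $(g,\tau)$, with $g\in G$ and $\tau\geqslant R$, \emph{fits} at step $j$ if $\tau\leqslant t_j$ and
$$
d\big(g\gamma_j(t_j-\tau),\gamma_j(t_j)\big)\leqslant8\delta.
$$
Its \emph{age} is the number of consecutive steps, ending with step $j$, at which it fits. Let $\Phi_j$ be the sum of $2^{\mathrm{age}-\tau}$ over the pairs that fit at step $j$. At most $M$ pairs fit for each $\tau$, so those of age $1$ contribute at most $M$.

A given pair can fit at step $j+1$ for at most one of the four choices. Indeed, $t_{j+1}-\tau\leqslant t_j$, and up to time $t_j$ all four geodesics are $\delta$-close to $\gamma_j$. Two choices for which the pair fits would therefore be at most $18\delta$ apart at time $t_{j+1}$. Consequently, we can choose $\gamma_{j+1}$ so that $\Phi_{j+1}\leqslant\Phi_j/2+M$. Then $\Phi_j\leqslant2M$ for all $j$, and the age of $(g,\tau)$ never exceeds $\tau+M$.

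Let $\lambda$ be a geodesic $[a,c]$ if the process stops, and any of the segments $\gamma_k[0,t_k]$ if it does not. The Gromov product of $c_j$ with the next chosen point is at least $t_j+2L$. Backward induction shows that its product with every later chosen point is at least $t_j$. Hence $\lambda$ is $\delta$-close to $\gamma_j$ up to time $t_j$ whenever $\lambda(t_j)$ is defined.

Suppose that $\lambda[\alpha,\beta]$ is $(\tau,6\delta)$-periodic by means of $g$, where $\alpha\geqslant t_0$ and $\tau\geqslant R$. Then $(g,\tau)$ fits at every step $j$ with $\alpha+\tau\leqslant t_j\leqslant\beta$. Therefore
$$
\beta-\alpha\leqslant\tau+R(\tau+M+1)<m\tau.
$$
So $\lambda$ is aperiodic after time $t_0$. Since $Z$ is tame, the process stops, and $c$ is as required.
\end{proof}

\begin{proposition}\label{pInj}
Let $N$ be a torsion-free subgroup of $G$ such that $\hd(x,gx)>10$ for all vertices $x$ and all $g\in N\setminus\{1\}$. Then $N$ is free.
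\end{proposition}

\begin{proof}
Consider a finitely generated subgroup $S\leqslant N$, the vertex set $F$ of a finite connected subgraph of $X$, and the set $Z=SF$.

\emph{Step 1: $Z$ is tame.} The set $Z$ lies in an $S$-invariant connected subgraph $\Gamma$ with a finite number $k$ of orbits of vertices. Let $\gamma$ be a geodesic between two points of $Z$. Join these points by a finite path in $\Gamma$, and apply Proposition~\ref{pSteer} to the vertex set of this path. Points of an aperiodic segment of $\gamma$ that are spaced $5L$ apart yield distinct vertices of $\Gamma$ at pairwise $\hd$-distances at most $5$. These vertices lie in different $S$-orbits. So the segment is shorter than $5Lk$.

\emph{Step 2: if $Z$ is gapless, then $S$ is generated by a subset of the finite set}
$$
\Theta(F)=\{g\in N\mid\hd(F,gF)\leqslant5\}.
$$
This set is finite because, for given $f,f'\in F$, at most one $g\in N$ satisfies $\hd(f,gf')\leqslant5$. Let $f\in F$ and $g\in S$. Applying Proposition~\ref{pSteer} to the vertices of $[f,gf]$, we join $f$ to $gf$ by a sequence of points $g_if_i\in SF$ with consecutive $\hd$-distances at most $5$. Then $g$ is the product of the elements $g_i^{-1}g_{i+1}\in S\cap\Theta(F)$.

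\emph{Step 3: the tree of cuts.} We use a variant of Buneman's splits of a metric space \cite{Buneman}. A \emph{cut} is a partition of $Z$ into two non-empty parts for which there is a vertex $p$, called a \emph{center}, such that $(x|y)_p\leqslant2\delta$ if $x,y$ lie in different parts, and $(x|y)_p>8\delta$ if they lie in the same part. The case $x=y$ is included.

If $Z$ is not gapless, then it has a cut. Indeed, there are then a geodesic $\gamma=[a,b]$ with $a,b\in Z$ and an integer $t$ such that $Z$ is the union of its non-empty subsets $\{\pi_\gamma<t-L\}$ and $\{\pi_\gamma>t+L\}$. Put $p=\gamma(t)$. By Proposition~\ref{pFT}, a geodesic between the two parts passes within $2\delta$ of $p$. If $x,y$ lie in the first part, then $[x,y]$ is $\delta$-close to $[a,x]\cup[a,y]$, on which $\pi_\gamma<t-L$. So $d(p,[x,y])>9\delta$ and $(x|y)_p>8\delta$. The second part is treated by reversing $\gamma$.

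No two cuts cross. Otherwise choose $x_{ij}$ in the $i$th part of the first cut and the $j$th part of the second, where $i,j\in\{1,2\}$. The inequalities at a center of the first cut give
$$
d(x_{11},x_{21})+d(x_{12},x_{22})>d(x_{11},x_{12})+d(x_{21},x_{22}),
$$
and those at a center of the second give the opposite inequality.

A cut is determined by any of its centers, and the centers of the cuts separating $x$ from $y$ lie within $3\delta$ of $[x,y]$. So finitely many cuts separate two given points. Also, each cut has finitely many centers, so its stabilizer in $S$ is finite and hence trivial. By the standard construction \cite[Chapter~II]{DD}, the cuts are the edges of a tree $T$ on which $S$ acts without inversions and with trivial edge stabilizers. There is an equivariant map $q$ from $Z$ to the vertices of $T$ such that an edge separates $q(x)$ from $q(y)$ exactly when the corresponding cut separates $x$ from $y$. If $d(x,y)=1$, then $(x|y)_p\geqslant d(x,p)-1>2\delta$ for any center $p$, so $q(x)=q(y)$.

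\emph{Step 4: $N$ is locally free.} By Grushko's theorem, it suffices to exclude a non-cyclic freely indecomposable $S$. Take $g\in S\setminus\{1\}$ and a vertex $x$ minimizing $d(x,gx)$; this minimum is at least $mR$. Then $(gx|g^{-1}x)_x<\delta$, since otherwise the point of $[x,gx]$ at time $\delta$ would be moved less than $x$.

Put $F=\{x\}$. Since $\Theta(F)=\{1\}$, Step~2 shows that $Z$ is not gapless, so $T$ has an edge. The group $S$ fixes a vertex $o$ of $T$, and $o\ne q(x)$ because $q$ is not constant. The first edge of $[o,q(x)]$ has trivial stabilizer, so the corresponding cut separates $x$ from all other points of $Sx$. For its center $p$, we have
$$
(p|g^{\pm1}x)_x=d(x,p)-(x|g^{\pm1}x)_p>6\delta.
$$
Hence $(gx|g^{-1}x)_x>5\delta$, a contradiction.

\emph{Step 5: $N$ is free.} Fix a non-trivial finitely generated $S_0\leqslant N$, and let $F$ contain $1$ and a generating set of $S_0$. Call a finitely generated subgroup $S$ with $S_0\leqslant S\leqslant N$ \emph{algebraic} if no proper free factor of $S$ contains $S_0$. For such $S$, the map $q$ is constant on $S_0F$, since this set spans a connected subgraph of $X$. The stabilizer of $q(1)$ is thus a free factor of $S$ containing $S_0$, so it equals $S$. Then $q$ is constant, there are no cuts, and $Z$ is gapless. By Step~2, there are finitely many algebraic subgroups. Let $S_1$ be a maximal one.

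Let $U$ be finitely generated with $S_1\leqslant U\leqslant N$, and let $U_0$ be a free factor of $U$ of least rank containing $S_1$. A free factor of $U_0$ containing $S_0$ meets $S_1$ in a free factor of $S_1$. It therefore contains $S_1$ and equals $U_0$. Thus $U_0$ is algebraic, and $U_0=S_1$.

We have shown that every finite subset of $N$ lies in a finitely generated subgroup that is a free factor of all larger finitely generated subgroups of $N$. Hence $N$ is the union of an ascending sequence of free groups, each a free factor of the next. Extending bases along this sequence gives a basis of $N$.
\end{proof}

\begin{proof}[\textup{\textbf{Proof of Proposition~\ref{pFree}}}]
The assertion is clear for virtually cyclic groups, so let $G$ be non-elementary. It has finitely many conjugacy classes of elements of finite order. By Proposition~\ref{pIO}, the subgroup $G_0=G^k$ is torsion-free for some $k$, and it is not cyclic. Propositions~\ref{pAcyl} and~\ref{pCG}, applied to the action of $G_0$ on $\hX$, give $l$ such that $G_0^l$ satisfies the hypothesis of Proposition~\ref{pInj}. So $G_0^l$ is free, and so is its subgroup $G^{kl}$.
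\end{proof}

\section{Proofs of Theorems \ref{tHall}--\ref{tOdd} and Corollary \ref{cFree}}\label{s7}

\begin{proof}[\textup{\textbf{Proof of Theorem~\ref{tEmb}}}]
Let $V=G/H\sqcup G/K$, and let $u_0$, $v_0$ be the trivial cosets in the two parts. They are distinct even if $H=K$. Join the pairs in the $G$-orbit of $\{u_0,v_0\}$ by edges labelled $12$. Join all other pairs of distinct vertices with infinite common stabilizer by edges labelled $24$. Let $\Delta$ be the flag complex of this graph. By Proposition~\ref{pCosets}, it has finitely many orbits of simplices.

Take $W$ and $Y$ as in Section~\ref{s5}. The group $G$ acts on $W$ by $g(t_v)=t_{gv}$. Put
$$
D=W\rtimes G,\qquad s=t_{u_0},\qquad t=t_{v_0}.
$$
Then $G$ is a retract of $D$. Since the generators of $W$ are distinct, $C_G(s)=H$ and $C_G(t)=K$. The order of $sgtg^{-1}=t_{u_0}t_{gv_0}$ is $12$, $24$, or infinite. It equals $12$ exactly when $(u_0,gv_0)$ lies in the orbit of $(u_0,v_0)$, that is, when $g\in HK$.

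It remains to verify the hypotheses of Proposition~\ref{pMartin} for the action of $D$ on the triangulated complex $Y$. By Proposition~\ref{pCAT}, this complex is $\mathrm{CAT}(-1)$. Every simplex is a $W$-translate of a chain $W_{\sigma_0}\subset\dots\subset W_{\sigma_r}$, so the action is cocompact. It has no inversions because it preserves the numbers $|\sigma_i|$.

The stabilizer of this chain is $W_{\sigma_0}\rtimes G'$, where $G'$ consists of the elements of $G$ preserving each $\sigma_i$. It contains, with finite index, the pointwise stabilizer of $\sigma_r$ in $G$. The latter is a finite intersection of conjugates of $H$ and $K$, or is $G$ if $\sigma_r=\varnothing$, and so it is quasiconvex in $G$. Hence all stabilizers are hyperbolic, and the inclusions between them are quasiconvex.

Finally, let an infinite subgroup $J\leqslant D$ fix points $y,y'\in Y$, and let $\ell$ bound the diameters of the cubes. Then $J$ fixes the vertices of the smallest simplices containing $y$ and $y'$. These vertices are finite cosets. So a subgroup $J_0$ of finite index in $J$ fixes vertices $wW_\varnothing$ and $w'W_\varnothing$ that lie within $2\ell$ of $y$ and $y'$, respectively. After a translation, $w=1$. Then $J_0\leqslant G$ and $g(w')=w'$ for all $g\in J_0$.

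The support $\sigma$ of $w'$ is finite and $J_0$-invariant, so its pointwise stabilizer is infinite. By the definition of $\Delta$, the set $\sigma$ is a simplex, and $w'\in W_\sigma$. Both $W_\varnothing$ and $w'W_\varnothing$ now lie within $\ell$ of the vertex $W_\sigma$. Therefore $d(y,y')\leqslant6\ell$, and $D$ is hyperbolic.
\end{proof}

\begin{proof}[\textup{\textbf{Proof of Theorem~\ref{tHall}}}]
1. Since $H=HH$ and $HgK=H(gKg^{-1})g$, it suffices to consider $HK$. Take $D$, $s$, $t$ from Theorem~\ref{tEmb}. If $x\in G\setminus HK$, then $(sxtx^{-1})^{12}\ne1$. By Proposition~\ref{pIO}, this element survives in a quotient of $D$ of finite exponent. In this quotient, the images of all elements $g\in HK$ satisfy $(sgtg^{-1})^{12}=1$, whereas the image of $x$ does not. The restriction of the quotient map to $G$ separates $x$ from $HK$.

2. By Proposition~\ref{pFree}, $D^{n_0}$ is free for some $n_0$. Conjugation by $s$ is an automorphism of $D^{n_0}$ of order at most $2$. By Proposition~\ref{pDS}, its fixed subgroup $A$ is a free factor. If $n_0$ divides $n$, then $G^n\leqslant D^{n_0}$. Hence $G^n$ is free, and $A\cap G^n=H\cap G^n$ is its free factor.

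3. Let $H/M$ have finite exponent $e$, and let $N=G^{n_0}$. The subgroup $N^e$ is normal in $G$, and $G/N^e\in\E$. Since $H\cap N$ is a retract of $N$, we have $H\cap N^e=(H\cap N)^e\leqslant M$.
\end{proof}

\begin{proof}[\textup{\textbf{Proof of Theorem~\ref{tOdd}}}]
The assertions are immediate for cyclic $G$, so assume that $G$ is not cyclic. Fix $g\in G$ and put $\Pi=H_1\cdots H_kg^{-1}$. For $y=h_1\cdots h_kg^{-1}\in\Pi$, put $u_i=h_1\cdots h_{i-1}$. By quasiconvexity and the thinness of polygons, $[1,y]$ lies in the $b'$-neighbourhood of $\bigcup_iu_iH_i$, where $b'$ does not depend on $y$.

Let $B$ be the ball of radius $b+b'$ about $1$ in $G$, with $b$ as in Proposition~\ref{pMoves}. Put $C=k|B|$, and let $c$ be the least common multiple of the $\PP$-numbers not exceeding $C$. Let $n\geqslant3C$ be any $\PP$-number that is divisible by $c$ and is large enough for Proposition~\ref{pMoves}.

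We claim that the moves preserve $\Pi$. Consider a move $y\mapsto v^{-n}y$ with $y\in\Pi$. Each of the $C+1$ points $v^jp$, $0\leqslant j\leqslant C$, lies in one of the $C$ sets $u_iH_if$ with $f\in B$. Two of them lie in the same set, so $v^q\in u_iH_iu_i^{-1}$ for some $i$ and some $q$ with $1\leqslant q\leqslant C$. Since $H_i$ is $\PP'$-isolated, we can take $q$ to be a $\PP$-number. Then $q$ divides $c$, and
$$
v^{-n}y=h_1\cdots h_{i-1}\,(u_i^{-1}v^{-n}u_ih_i)\,h_{i+1}\cdots h_kg^{-1}\in\Pi.
$$

If $g\in H_1\cdots H_kG^n$, then $\Pi$ meets $G^n$. By Proposition~\ref{pMoves} and the claim, $1\in\Pi$, that is, $g\in H_1\cdots H_k$. Since $G/G^n\in\E_\PP$, the product is $\E_\PP$-separable.

Now apply the same argument to a single subgroup $H_i$ and $g=1$. It shows that every element of $H_i\cap G^n$ is a product of elements $v^n$ with $v^c\in H_i$. Thus $H_i\cap G^n\leqslant H_i^{n/c}$. If $H_i/M\in\E_\PP$ has exponent $e$, choose $n$ divisible by $ce$. Then $H_i\cap G^n\leqslant M$, which proves quasiregularity.
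\end{proof}

Corollary~\ref{cFree} follows because finitely generated subgroups of a free group of finite rank are quasiconvex.

\section{Proofs of Theorems \ref{tAmal}, \ref{tRel} and Corollary \ref{cHNN}}\label{s8}

\begin{proposition}\label{pST}
\textup{(\cite[Theorem~2]{ST}; see \cite[Proposition~8.1]{Sokolov}.)} Let $\CC$ be a root class, let $A$ and $B$ be residually $\CC$-groups, and let their common subgroup $U$ be a retract of $B$. Then $A*_UB$ is residually a $\CC$-group provided that $U$ is $\CC$-separable in $A$ and $A$ is $\CC$-quasiregular with respect to $U$.
\end{proposition}

\begin{proof}[\textup{\textbf{Proof of Theorem~\ref{tAmal} and Corollary~\ref{cHNN}}}]
In the theorem, necessity holds because $B\leqslant P$. For sufficiency, Theorems~\ref{tHall} and~\ref{tOdd}, applied to $U$ and to the trivial subgroup of $A$, supply the hypotheses of Proposition~\ref{pST}.

For the corollary, write $A^*=A*_U(U\times\langle z\rangle)$ and apply the theorem. Conversely, suppose that $A^*$ is residually an $\E_\PP$-group. For $a\in A\setminus U$, the commutator $[z,a]$ survives in an $\E_\PP$-quotient, and this quotient separates $a$ from $U$. So $U$ is $\E_\PP$-separable and hence $\PP'$-isolated.
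\end{proof}

The following statement combines the filling theorem \cite{Osin} with \cite[Propositions~4.5, 4.7 and Section~5]{GM}. See also \cite{MMP}.

\begin{proposition}\label{pGM}
Suppose that a finitely generated group $G$ is hyperbolic relative to finitely many groups all of whose subgroups are finitely generated and finitely separable. If $H$ is relatively quasiconvex and $g\notin H$, then $G$ has a hyperbolic quotient in which the image of $H$ is quasiconvex and does not contain the image of $g$.
\end{proposition}

\begin{proof}[\textup{\textbf{Proof of Theorem~\ref{tRel}}}]
All subgroups of a polycyclic-by-finite group are finitely generated and finitely separable \cite{Malcev}. Apply Proposition~\ref{pGM}, and then apply Theorem~\ref{tHall} to the resulting quotient.
\end{proof}

\section{The examples}\label{s9}

Let $Q$ be a finitely presented simple group with an element of infinite order, for example Thompson's group $T$. The Rips construction \cite{Rips} gives a torsion-free hyperbolic group $G$ and a finitely generated normal subgroup $H$ with $G/H\cong Q$. Since $Q^n=Q$, we have $HG^n=G$ for all $n$. Thus a proper finitely generated subgroup of a hyperbolic group can map onto every quotient of finite exponent.

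Now let $G=\langle a,z;\ a^7=1,\ z^{-1}az=a^{-1}\rangle$ and $\PP=\{7\}$. This group is virtually cyclic, hence hyperbolic, and its trivial subgroup is $\PP'$-isolated. In an $\E_\PP$-quotient, the image of $z$ is a power of the image of $z^2$ and therefore commutes with the image of $a$. So $a$ is killed in every such quotient, and Theorem~\ref{tOdd} fails for $G$.

\end{document}
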